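\documentclass[12pt]{amsart}

\usepackage[margin=2.9cm]{geometry}
\usepackage{amssymb, enumerate}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\cC}{\mathcal C}
\newcommand{\DD}{\mathfrak D}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Bertrand and Meylan on the $2$-jet
determination of CR automorphisms of $\DD$-nondegenerate generic submanifolds
of $\C^N$. The proof applies to submanifolds of class $\cC^3$ and to
automorphisms of class $\cC^2$.
\end{abstract}

\title[A short proof of $2$-jet determination]
{A short proof of $2$-jet determination in higher codimension}
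\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section*{Introduction}

Stationary discs, which go back to Lempert \cite{le} and, in higher
codimension, to Tumanov \cite{tu01}, are the main tool for proving that a CR
automorphism of a finitely smooth submanifold of $\C^N$ is determined by its
$2$-jet at a point. Bertrand and Meylan \cite{be-me} used them to prove this
for $\cC^3$ automorphisms of $\cC^4$ generic submanifolds whose Levi form is
\emph{$\DD$-nondegenerate} (Definition \ref{defD}). The purpose of this paper
is to give a simpler proof of their theorem. It needs one derivative less on
both the submanifold and the map.

\begin{theo}\label{main}
Let $M\subset\C^N$ be a generic real submanifold of class $\cC^3$ which is
$\DD$-nondegenerate at a point $p$. If two germs at $p$ of $\cC^2$ CR
automorphisms of $M$ have the same $2$-jet at $p$, then they coincide.
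\end{theo}

The idea is the following. Let $M=\{r=0\}$, and let $F=\mathrm{id}+u$ send $M$
to $M$ and agree with the identity to second order at $p$. Then $u$ solves
the \emph{linear} equation
\[
\re(au)=0\ \text{ on } M,\qquad\text{where}\quad
a=2\int_0^1\partial r\circ(\mathrm{id}+\tau u)\,d\tau .
\]
We use discs that are stationary with respect to the averaged matrix $a$, in
place of $\partial r$. Along such a disc, the pairing of $u$ with the lift is
purely imaginary on the circle and has at most a simple pole inside. It is
therefore a trigonometric polynomial of degree at most one. Since it is
$o(|\zeta-1|^2)$, it is zero. This gives $au=0$ on an open set, and one
tangential differentiation gives $u=0$ there.

Thus we only need to know that certain discs \emph{exist}, and this follows
from a Fourier series computation and a fixed point theorem. We do not lift $F$
to the cotangent bundle, and we need no invariance, uniqueness or smooth
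parametrization of discs. Partial indices and wedge extension play no role
either. Besides textbook analysis, the only result quoted is the
Baouendi--Treves approximation theorem.

For real-analytic Levi nondegenerate hypersurfaces, $2$-jet determination is
classical \cite{ta,ch-mo}. In higher codimension it can fail for Levi
nondegenerate quadrics \cite{me,gr-me}. The stationary disc approach to the
problem began with Bertrand and Blanc-Centi \cite{be-bl}, and was carried to
higher codimension in \cite{be-bl-me,be-me}. Tumanov \cite{tu20} treated
strongly pseudoconvex Levi generating submanifolds, and Bertrand and Meylan
\cite{be-me26} recently unified the two cases by means of nondefective lifts.
The argument in these papers is to construct a finite dimensional manifold of
discs, in \cite{be-bl-me,be-me} by the Riemann--Hilbert techniques of
\cite{fo,gl}. One then shows that the discs are determined by a jet and that
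they fill an open set. Tumanov \cite{tu22} has also given a proof without
discs, based on the infinitesimal automorphisms of the model quadric. It is
carried out for submanifolds and maps of class $\cC^5$. The results of
\cite{tu20,tu22,be-me26} cover Levi forms that we do not consider here.

Several of our ingredients are borrowed. The initial disc comes from
\cite{be-bl-me,be-me}, and Lemma \ref{lemonto} is a two-point counterpart of
the computation of $1$-jets in \cite{be-me}. Evaluating stationary discs at two
boundary points is an idea from \cite{tu01,sc-tu}; see also
\cite[Section 4]{tu20}. The dilations are those of Pinchuk's scaling method
\cite{pi}, and differentiating an identity along CR vector fields is the usual
device of the reflection principle. Pairing a difference of discs with a
conormal lift is how Lempert \cite{le} proves extremality, and related
arguments give boundary rigidity theorems of Burns--Krantz type
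\cite{bu-kr,hu,ba-za-za}. What appears to be new is the use of discs adapted
to $a$, which makes the real part of the pairing vanish exactly.

Section 1 fixes the notation. In Section 2 we construct discs with two
prescribed boundary values (Proposition \ref{propdiscs}). In Section 3 we prove
uniqueness for the linear equation (Proposition \ref{proplinear}) and deduce
Theorem \ref{main}.

\section{Preliminaries}

We write $\Delta$ for the unit disc, $\zeta$ for the variable on
$\partial\Delta$, and $z^*$ for the conjugate transpose of a column vector $z$.

\subsection{$\DD$-nondegenerate submanifolds}
Let $M$ be a generic $\cC^3$ submanifold of codimension $d\ge1$. In suitable
holomorphic coordinates $(z,w)\in\C^n\times\C^d=\C^N$ centered at $p$, it is the
zero set of
\[
r(z,w)=\re w-h(z,\im w),
\]
where $h$ is an $\R^d$-valued function of class $\cC^3$ with
\begin{equation}\label{eqh}
h(0)=0,\qquad dh(0)=0,\qquad h(z,0)=\la z,z\ra+O(|z|^3).
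\end{equation}
Here $\la z,v\ra=(v^*A_1z,\dots,v^*A_dz)$, and $A_1,\dots,A_d$ are Hermitian
matrices. For $c\in\R^d$ we set $A_c=\sum_j c_jA_j$.

\begin{defi}[\cite{be-me}]\label{defD}
We say that $M$ is \emph{$\DD$-nondegenerate} at $0$ if there are $c_0\in\R^d$
and $V\in\C^n$ such that $A=A_{c_0}$ is invertible and the $d\times d$ matrix
\[
B=\big(V^*A_jA^{-1}A_kV\big)_{j,k}
\]
has invertible real part $\re B=\frac12(B+\overline B)$.
\end{defi}

From now on $M$ is $\DD$-nondegenerate at $0$, and $c_0$ and $V$ are fixed.
We parametrize $M$ by
\begin{equation}\label{eqZ}
Z(x)=(z,h(x)+is),\qquad x=(z,s)\in\C^n\times\R^d,
\end{equation}
and regard functions on $M$ as functions of $x$. A $\cC^1$ function is CR if it
is annihilated by the vector fields
\begin{equation}\label{eqL}
\overline L_k=\partial_{\bar z_k}+b_k\cdot\partial_s,\qquad
b_k=-(h_s+iI_d)^{-1}h_{\bar z_k},\qquad k=1,\dots,n.
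\end{equation}
We use the Baouendi--Treves theorem in the following form (\cite{ba-tr}; see
\cite[Chapter 13]{bo}): \emph{a $\cC^1$ CR function defined near a point of a
generic $\cC^2$ submanifold is, on a smaller neighborhood of that point in the
submanifold, a uniform limit of entire functions.}

\subsection{Functions on the circle}
Let $W$ be the Sobolev space of functions
$\varphi=\sum\hat\varphi(k)\zeta^k$ on $\partial\Delta$ with
\[
\|\varphi\|^2=\sum_{k\in\mathbb Z}(1+k^2)^2|\hat\varphi(k)|^2<\infty .
\]
It is a Hilbert space, it embeds in $\cC^1(\partial\Delta)$, and multiplication
is continuous on it. Its closed balls are compact for the uniform norm, and a
bounded sequence in $W$ converges weakly if and only if it converges uniformly.
If $x$ has components in $W$ and takes its values in a closed Euclidean ball
$K$, the chain rule $(e\circ x)''=d^2e(x',x')+de(x'')$ gives
\begin{equation}\label{eqcomp}
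\|e\circ x\|\le C\,\|e\|_{\cC^2(K)}\,(1+\|x\|^2)\qquad\text{for }e\in\cC^2(K).
\end{equation}

We set $\Pi\varphi=\sum_{k<0}\hat\varphi(k)\zeta^k$ and $W_-=\Pi W$. A continuous
function on $\partial\Delta$ is called \emph{holomorphic} if it has a
continuous extension to $\overline\Delta$ that is holomorphic in $\Delta$, that
is, if $\Pi\varphi=0$.

\section{Stationary discs through two points}

\subsection{Stationary loops}
The quadric model of $M$ is the zero set of $\rho=\re w-\la z,z\ra$. It is
parametrized by $Z_0(x)=(z,\la z,z\ra+is)$. Let $a_0=2\,\partial\rho\circ Z_0$.
This is the $d\times N$ matrix function such that, for every row vector
$c\in\R^d$,
\[
c\,a_0(x)=(-2z^*A_c,\ c).
\]
Put $E=(\C^n\times\R^d)\times\R^d$, and let $X$ be the real Hilbert space of
loops $\gamma=(x,c)=(z,s,c):\partial\Delta\to E$ with components in $W$. Our
initial loop $\gamma_0=(x_0,c_0)$ has constant last component, and
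$x_0=(z_0,s_0)$ is given by
\[
z_0=(1-\zeta)V,\qquad s_0=-2(\im\zeta)\la V,V\ra .
\]
In particular $x_0(1)=0$. We fix a closed ball $K\subset\C^n\times\R^d$ whose
interior contains $x_0(\partial\Delta)$.

\begin{defi}
Let $Z:K\to\C^N$ and $a:K\to\C^{d\times N}$ be of class $\cC^2$. A loop
$(x,c)\in X$ with $x(\partial\Delta)\subset K$ is \emph{stationary for $(Z,a)$}
if $Z(x)$ and $\zeta\,c\,a(x)$ are holomorphic.
\end{defi}

When $Z$ parametrizes $M$ and $a=2\,\partial r\circ Z$, this is the usual
condition for the disc $Z(x)$ to be stationary. We shall need the freedom to
choose another $a$. The loop $\gamma_0$ is stationary for $(Z_0,a_0)$, because
\[
Z_0(x_0)=(1-\zeta)\big(V,\,2\la V,V\ra\big),\qquad
\zeta\,c_0\,a_0(x_0)=\big(2(1-\zeta)V^*A,\ \zeta c_0\big).
\]

\begin{prop}\label{propdiscs}
There is $\varepsilon>0$ with the following property. If
\begin{equation}\label{eqclose}
\|Z-Z_0\|_{\cC^2(K)}+\|a-a_0\|_{\cC^2(K)}<\varepsilon,
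\end{equation}
and if $P_+,P_-\in E$ satisfy $|P_\pm-\gamma_0(\pm1)|<\varepsilon$, then there is
a loop $\gamma$, stationary for $(Z,a)$, such that $\gamma(\pm1)=P_\pm$.
\end{prop}

In other words, we have to solve $\Phi(\gamma)=(0,0,P_+,P_-)$, where
\[
\Phi(\gamma)=\Big(\Pi\big(Z(x)\big),\ \Pi\big(\zeta\,c\,a(x)\big),\
\gamma(1),\ \gamma(-1)\Big)\in Y:=W_-^N\times W_-^N\times E\times E .
\]

\subsection{The linearized problem}
Let $\Phi_0$ be the map $\Phi$ associated with $(Z_0,a_0)$. It is a continuous
quadratic polynomial on $X$, so
\begin{equation}\label{eqtaylor}
\Phi_0(\gamma_0+\eta)=\Phi_0(\gamma_0)+\Lambda\eta+O(\|\eta\|^2)
\end{equation}
with $\Lambda:X\to Y$ bounded and $\R$-linear. For $\eta=(z,s,c)$, the components
of $\Lambda\eta$ are the images under $\Pi$ of the four functions
\begin{align*}
\varphi_1&=z, &
\varphi_2&=2\re\la z,z_0\ra+is,\\
\varphi_3&=-2\big(\zeta z^*A+(\zeta-1)V^*A_c\big), &
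\varphi_4&=\zeta c,
\end{align*}
followed by $\eta(1)$ and $\eta(-1)$.

\begin{lemma}\label{lemonto}
The map $\Lambda$ is onto.
\end{lemma}

\begin{proof}
We first show that all the components of $\Lambda\eta$ except $s(-1)$ can be
prescribed. We choose $c$, $z$ and $s$ in this order.
\begin{enumerate}[i.]
\item Prescribing $\Pi\varphi_4$ fixes $\hat c(k)$ for $k\le-2$, and hence for
$k\ge2$, since $c$ is real. Adding a term $\mu+\nu\re\zeta$ with
$\mu,\nu\in\R^d$, we obtain any values $c(\pm1)$.
\item Prescribing $\Pi\varphi_1$ fixes $\hat z(k)$ for $k\le-1$. Since
$\zeta z^*=\sum\hat z(k)^*\zeta^{1-k}$ and $A$ is invertible, prescribing
$\Pi\varphi_3$ fixes $\hat z(k)$ for $k\ge2$. The free coefficients $\hat z(0)$
and $\hat z(1)$ give any values $z(\pm1)$.
\item Prescribing $\Pi\varphi_2$ fixes $\hat s(k)$ for $k\le-1$, and hence for
$k\ge1$, since $s$ is real. The free coefficient $\hat s(0)$ gives any value
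$s(1)$.
\end{enumerate}
At each step the data are in $W$, and so is the function obtained.

It remains to adjust $s(-1)$ without changing the other components. Given
$\lambda\in\R^d$, put $U=A^{-1}A_\lambda V$ and $\beta=\la U,V\ra=B\lambda$.
Define $\eta=(z,s,c)$ by
\[
z=i(\zeta^2-1)U,\qquad s=\im w,\qquad c=i(\zeta-\bar\zeta)\lambda,
\]
where $w=2i(\zeta^2-1)\beta+4i(1-\zeta)\re\beta$. Clearly $\varphi_1$ and
$\varphi_4$ are holomorphic. From $U^*A=V^*A_\lambda$ we get
$\zeta z^*A=V^*A_c$, so $\varphi_3=-2V^*A_{}'$ with
$A'=\zeta A_c=i(\zeta^2-1)A_\lambda$, which is holomorphic. Finally,
\[
\la z,z_0\ra=i(\zeta^2-1)(1-\bar\zeta)\beta=i(\zeta^2-1)\beta+2(\im\zeta)\beta .
\]
Hence $2\re\la z,z_0\ra=\re w$, and $\varphi_2=w$ is holomorphic too. Moreover
\[
\eta(1)=0,\qquad \eta(-1)=\big(0,\ 8(\re B)\lambda,\ 0\big).
\]
As $\re B$ is invertible, the lemma follows.
\end{proof}

\subsection{Construction of the loops}
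We apply Schauder's theorem: \emph{a continuous map of a nonempty compact convex
subset of a Banach space into itself has a fixed point}
\cite[Theorem 11.1]{gi-tr}.

\begin{proof}[Proof of Proposition \ref{propdiscs}]
Since $X$ and $Y$ are Hilbert spaces, $\Lambda$ has a bounded right inverse $R$
by Lemma \ref{lemonto}. Let $\mathcal B=\{\eta\in X:\|\eta\|\le\delta\}$, where
$\delta\le1$ is so small that the $x$-components of the loops in
$\gamma_0+\mathcal B$ take their values in $K$. Put $y=(0,0,P_+,P_-)$ and
\[
T\eta=R\big(y-\Phi(\gamma_0+\eta)+\Lambda\eta\big),\qquad\eta\in\mathcal B .
\]
We have $\|y-\Phi_0(\gamma_0)\|=O(\varepsilon)$ because $\gamma_0$ is stationary.
By \eqref{eqcomp} and \eqref{eqclose}, $\|\Phi-\Phi_0\|=O(\varepsilon)$ on
$\gamma_0+\mathcal B$. Together with \eqref{eqtaylor}, this gives
\[
\|T\eta\|\le C(\varepsilon+\delta^2),
\]
where $C$ depends only on the model data. Choose $\delta\le1/(2C)$, and then
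$\varepsilon\le\delta/(2C)$. Then $T$ maps $\mathcal B$ into itself.

Give $\mathcal B$ the uniform norm, for which it is compact. Suppose that
$\eta_j\to\eta$ in $\mathcal B$. The functions $Z(x)$ and $\zeta\,c\,a(x)$
associated with $\gamma_0+\eta_j$ converge uniformly, and they are bounded in
$W$ by \eqref{eqcomp}, so they converge weakly. Since $\Pi$, $\Lambda$ and $R$
are bounded and linear, $T\eta_j\to T\eta$ weakly, hence uniformly. Thus $T$ is
continuous and has a fixed point $\eta$. Applying $\Lambda$ to $\eta=T\eta$, we
obtain $\Phi(\gamma_0+\eta)=y$.
\end{proof}

\section{Stationary discs and jet determination}

\subsection{Uniqueness for the linear equation}

\begin{prop}\label{proplinear}
Let $Z:K\to\C^N$ be of the form \eqref{eqZ}, and assume that $(Z,a)$ satisfies
\eqref{eqclose} with $\varepsilon$ small enough. Let $u:K\to\C^N$ be a $\cC^1$
CR map which is a uniform limit on $K$ of maps $G\circ Z$ with $G$ entire. If
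\[
\re(au)=0\ \text{ on }K\qquad\text{and}\qquad
u(x)=o(|x|^2)\ \text{ as }x\to0,
\]
then $u$ vanishes near $0$.
\end{prop}

\begin{proof}
If $(x,c)$ is a stationary loop, then each $G(Z(x))$ is holomorphic, and so is
the uniform limit $u(x)$. Put $x_*=x_0(-1)$.

\emph{Step 1: $au=0$ near $x_*$.}
Let $(x_-,c_-)$ be any point close to $(x_*,c_0)$. By Proposition
\ref{propdiscs}, there is a stationary loop $(x,c)$ equal to $(0,c_0)$ at
$\zeta=1$ and to $(x_-,c_-)$ at $\zeta=-1$. Consider the scalar function
\[
\psi=c\,a(x)\,u(x)\qquad\text{on }\partial\Delta .
\]
The function $\zeta\psi$ is holomorphic, so $\hat\psi(k)=0$ for $k\le-2$. Since
$c$ is real, $\re\psi=0$, so $\hat\psi(k)=0$ for $k\ge2$ as well. Thus
$\zeta\psi$ is a polynomial of degree at most $2$. On the other hand, $x$ is of
class $\cC^1$ and $x(1)=0$, so $\psi=o(|\zeta-1|^2)$. Therefore $\psi\equiv0$. At
$\zeta=-1$ this reads
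\[
c_-\,a(x_-)\,u(x_-)=0 .
\]
Since $c_-$ ranges over an open subset of $\R^d$, we get $a(x_-)u(x_-)=0$.

\emph{Step 2: $u=0$ near $x_*$.}
Apply the vector fields \eqref{eqL} to $au=0$. As $u$ is CR, we get
$(\overline L_ka)u=0$ near $x_*$. The coefficients $b_k$ are bounded on $K$,
uniformly for small $\varepsilon$, and $a_0$ does not depend on $s$. Hence
$\overline L_ka=\partial_{\bar z_k}a_0+O(\varepsilon)$. Near $x_*$, the vector $u$
is thus annihilated by the $N\times N$ matrix
\[
\begin{pmatrix}
c_0\overline L_1a\\ \vdots\\ c_0\overline L_na\\ a
\end{pmatrix}
=\begin{pmatrix}-2A&0\\ *&I_d\end{pmatrix}+O(\varepsilon),
\]
where the block $*$ comes from $a_0$ and is bounded on $K$. This matrix is
invertible if $\varepsilon$ is small.

\emph{Step 3: $u=0$ near $0$.}
Let $x_+$ be any point close to $0$. By Proposition \ref{propdiscs}, there is a
stationary loop $(x,c)$ with $x(1)=x_+$ and $x(-1)=x_*$. The map $u(x)$ is
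holomorphic, and by Step 2 it vanishes on an arc of $\partial\Delta$ around
$-1$. Hence it vanishes identically, and $u(x_+)=0$.
\end{proof}

\subsection{Jet determination of CR automorphisms}

\begin{proof}[Proof of Theorem \ref{main}]
Let $F_1$ and $F_2$ be the two germs, and let $F=F_2^{-1}\circ F_1$. Then
$u=F\circ Z-Z$ is a $\cC^2$ CR map with values in $\C^N$ whose $2$-jet at $0$
vanishes. We must show that $u=0$ near $0$.

For $0<t\le1$, let $\delta_t$ denote both dilations
$(z,w)\mapsto(tz,t^2w)$ and $(z,s)\mapsto(tz,t^2s)$. Put
\[
h_t=t^{-2}h\circ\delta_t,\qquad u_t=\delta_t^{-1}\circ u\circ\delta_t,
\]
and let $r_t$ and $Z_t$ be defined from $h_t$ as $r$ and $Z$ were from $h$. We
claim that on every compact set, as $t\to0$,
\begin{equation}\label{eqconv}
u_t\to0\ \text{ in }\cC^2,\qquad h_t\to\la z,z\ra\ \text{ in }\cC^3 .
\end{equation}
Indeed, let $e$ be a $\cC^2$ function with vanishing $2$-jet at $0$. The
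derivatives of order $k\le2$ of $t^{-2}e\circ\delta_t$ are
$t^{k-2}o(t^{2-k})=o(1)$. If $e$ is of class $\cC^3$, those of order $3$ are
$O(t)$. This applies to the components of $u$. By \eqref{eqh}, $h-\la z,z\ra$ is
the sum of such a function and of quadratic monomials containing a factor $s_j$,
and these monomials are multiplied by $t$ or $t^2$. The claim follows.

For small $t$, define on $K$
\[
a_t=2\int_0^1\partial r_t(Z_t+\tau u_t)\,d\tau,
\]
where $\partial r_t$ is the $d\times N$ matrix of derivatives of $r_t$ with
respect to $(z,w)$. Since $F$ maps $M$ to $M$, both $Z_t$ and $Z_t+u_t$ take
their values in $\{r_t=0\}=\delta_t^{-1}(M)$. Hence
\[
\re(a_tu_t)=\int_0^1\frac{d}{d\tau}\,r_t(Z_t+\tau u_t)\,d\tau
=r_t(Z_t+u_t)-r_t(Z_t)=0 .
\]
By \eqref{eqconv}, $\partial r_t\to\partial\rho$ in $\cC^2$ on compact sets, and
$(Z_t,a_t)\to(Z_0,a_0)$ in $\cC^2(K)$. Moreover, for small $t$ the set
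$Z(\delta_tK)$ lies in the neighborhood of $0$ where the Baouendi--Treves
theorem applies to $u$. So $u_t$, which is CR on $\delta_t^{-1}(M)$, is a uniform
limit on $K$ of maps $G\circ Z_t$ with $G$ entire. Finally $u_t(x)=o(|x|^2)$.
Proposition \ref{proplinear} therefore applies to $(Z_t,a_t)$ and $u_t$ for some
small $t$. It shows that $u_t$, and hence $u$, vanishes near $0$.
\end{proof}

\end{document}
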